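# Jessen functions of almost periodic divisors: a sharp existence theorem and a realizability criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favorov, Rashkovskii and Ronkin attached a convex function, the Jessen function, to each almost periodic divisor in a tube in $\mathbb C^n$. For piecewise linear functions they determined which ones occur and showed that the divisor then comes from an almost periodic function. We prove that on a bounded convex base every strongly convex function of Sobolev class $H^s$, $s>n/2+2$, is exactly the Jessen function of an entire almost periodic function. This fails for $s=n/2+2$. We also prove a structure theorem for all Jessen functions, and extend the realizability theorem, in a sharp form, to Hessians of rank at most one.

## 1. Introduction

Let $n\ge2$, let $G\subset\mathbb R^n$ be a convex domain, and put $T_G=\{x+iy:y\in G\}$. Let $Z$ be an effective divisor in $T_G$, with local equation $f$, area measure $\sigma_Z$ (with multiplicities) and unit conormal $\nu$. Put
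$$\Theta_Z=(4\partial_j\bar\partial_k\log|f|)_{j,k}=2\pi\,\nu\nu^*\sigma_Z .$$
The divisor is *almost periodic* (a.p.) if $t\mapsto\int\varphi(z-t)\,d\Theta_Z$ is almost periodic on $\mathbb R^n$ for all $\varphi\in C_c(T_G)$. It is *realizable* if it is the divisor of a holomorphic a.p. function.

By [FRR, Theorems 3.1–3.2], the mean value of $\Theta_Z$ is $(D^2A_Z+i\Gamma_Z)\otimes dx$. Here $\Gamma_Z$ is a constant real skew matrix and $A_Z$ is a convex function on $G$, unique up to an affine term, called the *Jessen function* of $Z$. If $Z$ is the divisor of an a.p. function $f$, then $\Gamma_Z=0$ and one may take $A_Z=A_f$, the mean of $\log|f|$ over $x$.

### Previous results

For $n=1$, Jessen and Tornehave [JT] characterized the functions $A_f$. In particular, every convex function with at most one maximal interval of linearity occurs.

For $n\geq2$, the piecewise linear case is settled in [R] and [FRR, Theorems 4.1–4.2]. A piecewise linear convex function is a Jessen function exactly when it has the form $\sum\gamma_j(\lambda_j\cdot y-h_j)_+$, $\gamma_j>0$, up to an affine term. Every a.p. divisor with such a Jessen function is realizable.

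Favorov [F1] (see also [FR]) associated with $Z$ a line bundle over $b\mathbb R^n\times G$, where $b\mathbb R^n$ is the Bohr compactification. The bundle is defined by local Weierstrass polynomials. Its Chern class $c(Z)\in H^2(b\mathbb R^n,\mathbb Z)=\Lambda^2_{\mathbb Q}\mathbb R^n$ has the following properties.

* **(F1)** The class is additive, and $Z$ is realizable if and only if $c(Z)=0$.
* **(F2)** It is unchanged by restriction to a smaller tube. In particular, $Z$ is realizable if it misses a subtube, or equivalently [FRR, Theorem 2.3] if $A_Z$ is affine on an open set. For $n=1$ this criterion is in [FRR98].
* **(F3)** For $\mathbb Q$-independent $\lambda,\mu$, the divisor $d^{\lambda,\mu}=\{(\lambda+i\mu)\cdot z\in\mathbb Z[i]\}$ is a.p. and has class $\lambda\wedge\mu\ne0$.

By equidistribution, the mean of $\Theta$ for $d^{\lambda,\mu}$ is $2\pi(\lambda+i\mu)(\lambda+i\mu)^*$.

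To my knowledge, (F2) is the best known realizability criterion in terms of $A_Z$. The known general necessary conditions on Jessen functions [F2] concern domains of linearity, so they say nothing about strictly convex functions. The survey [FR] records that no general description is known.

### New results

We write $A(y)=\int e^{i\xi\cdot y}\hat A(\xi)\,d\xi$. *Strongly convex* means $D^2A\ge cI$ for some $c>0$. The main result is an exact converse of [FRR, Theorem 3.2].

**Theorem 1.** *Let $G$ be bounded. Let $A:\mathbb R^n\to\mathbb R$ be strongly convex on $G$ and satisfy $\int(1+|\xi|)^{2+\varepsilon}|\hat A|\,d\xi<\infty$ for some $\varepsilon>0$. Then there is an entire a.p. function $f$ with $A_f=A$ on $G$.*

*In particular, this holds for every $A\in H^s_{\rm loc}(\mathbb R^n)$, $s>n/2+2$, that is strongly convex on $G$.*

The last statement follows from the first by a cutoff and the Cauchy–Schwarz inequality.

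**Corollary 2.** *Let $G,A$ be as in Theorem 1. Let $\gamma=\sum\lambda_k\wedge\mu_k\in\Lambda^2_{\mathbb Q}\mathbb R^n$ satisfy $\sum(\lambda_k\mu_k^T-\mu_k\lambda_k^T)=0$. Then some a.p. divisor in $T_G$ has $A_Z=A$, $\Gamma_Z=0$ and $c(Z)=\gamma$.*

In contrast with one variable, smoothness is needed, and the Sobolev exponent is optimal.

**Theorem 3.** *For every $G$ there are strongly convex functions on $\mathbb R^n$ of the following two kinds.*

*(a) A function in $H^{n/2+2}_{\rm loc}\cap C^{1,1}$ that is not the Jessen function of any a.p. divisor in $T_G$.*

*(b) A function of class $C^s$ for all $s<(n+3)/2$ that is not the Jessen function of any holomorphic a.p. function in $T_G$.*

For a unit vector $\lambda$ and a measure $\varrho$ on an interval, let $\varrho(\lambda\cdot y)$ denote the measure $\int\mathcal H^{n-1}|_{\{\lambda\cdot y=t\}}\,d\varrho(t)$.

**Theorem 4.** *Let $A$ be the Jessen function of an a.p. divisor in $T_G$. On each convex domain $G'\Subset G$,*
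$$D^2A=\sum_{j=1}^k\lambda_j\lambda_j^T\,\varrho_j(\lambda_j\cdot y)+M(y)\,dy. \tag{1}$$
*Here the $\lambda_j$ are finitely many pairwise nonparallel unit vectors, $\varrho_j\ge0$, and $M$ is positive semidefinite. The trace of $M$ equals a.e. a lower semicontinuous function $h\geq0$, and $\operatorname{rank}M\ge2$ a.e. on $\{h>0\}$.*

Write $\lambda^*W$ for the pullback of a divisor $W$ in a strip under $z\mapsto\lambda\cdot z$.

**Theorem 5.** *Let $Z$ be an a.p. divisor in $T_G$ with Jessen function $A$. Suppose the absolutely continuous part of $D^2A$ has rank at most one a.e. on a convex domain $U\subset G$.*

*(a) Over $U$ we have $Z=\sum\lambda_j^*Z_j$ and, up to an affine term, $A=\sum a_j(\lambda_j\cdot y)$. The sums are locally finite over $U$, the unit vectors $\lambda_j$ are pairwise nonparallel, and $Z_j$ is a nonzero a.p. divisor in the strip over $\lambda_j\cdot U$ with Jessen function $a_j$. The summands $a_j(\lambda_j\cdot y)$ are determined by $A$ up to affine terms.*

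*(b) If no $a_j$ is strictly convex, then $Z$ is realizable in $T_G$.*

*(c) If $U=G$ and some $a_j$ is strictly convex, then $A$ is also the Jessen function of a nonrealizable a.p. divisor.*

Part (b) covers piecewise linear functions and functions affine on an open set, and it covers strictly more. For example, let $a$ be convex on $\mathbb R$, with $a''$ singular and with support $\mathbb R\setminus(-1,1)$. Then $a(y_1)+a(y_2)+a(y_1+y_2-3)$ is a Jessen function by [JT]. It is affine on no open set, yet every a.p. divisor with this Jessen function is realizable.

We do not characterize all Jessen functions. Theorem 1 leaves open unbounded bases and the Hölder exponents between $(n+3)/2$ and $(n+4)/2$.

The use of weighted Fourier $L^1$ norms to superpose plane waves follows Barron [Bar]. The exponent $(n+3)/2$ is familiar from ridge approximation [Bac], and Theorem 3(b) uses a counting argument of Kolmogorov–Vitushkin type.

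## 2. Proof of Theorem 1

### 2.1. Exact averaging

Call an entire function $F$ a *block* if, for every $R$,
$$|F(x+iy)-1|\le C_R(1+|x|)^{-n-1}\qquad(|y|\le R).$$
Put $I_F(y)=\int_{\mathbb R^n}\log|F(x+iy)|\,dx$. This function is locally integrable. For $O\in SO(n)$ and $a\in\mathbb R^n$, the block $F(O^{-1}z-ia)$ gives the function $I_F(O^{-1}y-a)$.

**Lemma 6.** *Let $Q$ be a compact box. Let $F_s(z)$, $s\in Q$, be blocks, jointly continuous in $(s,z)$, with constants $C_R$ independent of $s$. Let $w\in L^1(Q)$ be positive a.e. Then some entire a.p. function $f$ has $A_f=\int_QI_{F_s}\,w(s)\,ds$.*

*Proof.* Define $L$ by $L^{-n}=\int w$. We first find a continuous map $\pi:\mathbb R/\mathbb Z\to Q$ carrying Lebesgue measure to $L^nw\,ds$. Take a Hilbert curve $H:[0,1]\to Q$ preserving normalized Lebesgue measure. The probability measure proportional to $w(H(t))\,dt$ has full support, so its quantile function is continuous. Compose $H$ with this quantile function and with the tent map $\mathbb R/\mathbb Z\to[0,1]$.

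Fix an irrational $\alpha$ and set
$$f_t(z)=\prod_{k\in\mathbb Z^n}F_{\pi(t+\alpha k_1)}(z-Lk),\qquad f=f_0 .$$
The product converges absolutely and locally uniformly in $(t,z)$. Moreover $f_t(z+Ll)=f_{t+\alpha l_1}(z)$ for $l\in\mathbb Z^n$. This identity and uniform continuity on a period cell show that $t\mapsto f_t$ is continuous in the supremum norm on each tube with bounded base. So the relatively dense set of vectors $Ll$ with $\alpha l_1$ close to an integer consists of almost periods, and $f$ is a.p.

For $\psi\in C_c(\mathbb R^n)$ put $b_s(x)=\int\log|F_s(x+iy)|\psi(y)\,dy$. The map $s\mapsto b_s\in L^1(\mathbb R^n)$ is continuous, because $\log|F_s|$ varies continuously in $L^1_{\rm loc}$ and the tails are uniformly integrable. By Weyl's theorem, the mean of $\sum_kb_{\pi(\alpha k_1)}(x-Lk)$ is
$$L^{-n}\int_0^1\!\!\int b_{\pi(t)}\,dx\,dt=\int_Q\Big(\int I_{F_s}\psi\,dy\Big)w(s)\,ds.\qquad\square$$

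Let $\mathcal C$ consist of the restrictions to $G$ of finite sums of functions as in Lemma 6 and affine functions. It is a convex cone. Since $A_{fg}=A_f+A_g$ and exponentials give the affine functions, every element of $\mathcal C$ is $A_f|_G$ for an entire a.p. $f$. We will prove that $A\in\mathcal C$.

### 2.2. Approximation

**Lemma 7.** *A function $A$ that is smooth and convex near $\overline G$ is a limit in $C^\infty(\overline G)$ of smooth elements of $\mathcal C$.*

*Proof.* Let $P=\max\ell_j$, where the $\ell_j$ are finitely many distinct real affine functions. For $\eta,R>0$ consider the blocks
$$F_N(z)=1+\sum_j\exp\Big(N\big(\ell_j(-iz)+R-\eta\textstyle\sum_kz_k^2\big)\Big).$$
The plurisubharmonic functions $N^{-1}\log|F_N|$ are locally uniformly bounded above. They converge a.e., hence in $L^1_{\rm loc}$, to $(R+P(y)+\eta|y|^2-\eta|x|^2)_+$. For bounded $y$ they have uniformly Gaussian tails in $x$. Therefore
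$$N^{-1}I_{F_N}\to c_{n,\eta}\,(R+P+\eta|y|^2)_+^{1+n/2}\quad\text{in }L^1_{\rm loc}.$$
Subtract $c_{n,\eta}R^{1+n/2}$, divide by $c_{n,\eta}(1+n/2)R^{n/2}$, and let $R\to\infty$ and then $\eta\to0$. This shows that $P$ is an $L^1_{\rm loc}$ limit of functions $tI_F+\text{const}$ with $t>0$. Hence so is $A$, on a neighbourhood of $\overline G$.

Now convolve with a smooth probability density that is positive exactly on a small open cube. The convolved approximants are smooth, belong to $\mathcal C$, and converge in $C^\infty(\overline G)$ to the mollification of $A$. Finally, shrink the cube. $\square$

### 2.3. A block that produces plane waves

Fix an integer $m$ with $\beta:=(n-1)/m\le\min(1,\varepsilon)$. Write $z=(z_1,z')$ and $p(z')=\sum_{j\ge2}z_j^{2m}$. For bounded $y'$ we have
$$\operatorname{Re}p(x'+iy')\ge c|x'|^{2m}-C. \tag{2}$$

**Lemma 8.** *The function $K(y)=\int_{\mathbb R^{n-1}}\big(y_1-\operatorname{Re}p(x'+iy')\big)_+dx'$ equals $I_F/2\pi$ for a block $F$.*

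*Proof.* Take $\eta\in C_c^\infty((1,2))$ with integral one, and put $g(w)=\int\eta(t)e^{-tw}dt$. Then $g(0)=1$, and $g$ decreases faster than any power of $|w|$ in each half-plane $\operatorname{Re}w\ge-C$. Hence
$$\Phi(w)=\exp\Big(-\int_w^{+\infty}g(t)\,\frac{dt}t\Big)$$
is single-valued and entire, and its only zero is a simple zero at $0$. Also $\Phi-1$ decreases rapidly in the same half-planes. The function $J(u)=\int\log|\Phi(u+iv)|\,dv$ satisfies $J''=2\pi\delta_0$ and $J(+\infty)=0$. So $J(u)=2\pi(-u)_+$.

Put $F(z)=\Phi(w)$ with $w=iz_1+p(z')$. For bounded $y$, (2) gives $\operatorname{Re}w\ge-C$ and $|x'|^{2m}\le C(1+|w|)$. Hence $|x|\le C(1+|w|)$, and $F$ is a block. Integrating first in $x_1$ gives the formula. $\square$

Let $B$ be an open ball centred at $0$ and containing $\overline G$. Choose $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on the $1$-neighbourhood of $B$. Choose a smooth $\vartheta\ge0$ that is positive exactly on an open cube $Q_0\supset\operatorname{supp}\chi$.

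**Lemma 9.** *There are functions $v_\rho$, $\rho\geq0$, such that $|v_\rho|\le C\rho^{2+\beta}\vartheta$ and*
$$K*v_\rho=e^{i\rho y_1}+r_\rho,\qquad\sup_\rho\|r_\rho\|_{C^k(\overline B)}<\infty\quad\text{for every }k.$$

*Proof.* For $\rho<1$ take $v_\rho=0$. For $\rho\ge1$ let $u_\rho=\partial_1^2(\chi e^{i\rho y_1})$.

The map $q(\zeta)=(\operatorname{Re}p(\zeta),\operatorname{Im}\zeta)$ from $\mathbb C^{n-1}$ to $\mathbb R^n$ is proper by (2). The distribution $\partial_1^2K$ is the image of Lebesgue measure under $q$. Thus
$$K*u_\rho(y)=e^{i\rho y_1}\int_{\mathbb C^{n-1}}\chi(y-q(\zeta))\,e^{-i\rho\operatorname{Re}p(\zeta)}\,dV(\zeta).$$
For $y\in\overline B$, the amplitude is supported in a fixed compact set and equals $1$ on a fixed neighbourhood of $0$. The origin is the only critical point of the phase. Let $\chi_0$ be a radial cutoff on $\mathbb C$ equal to $1$ near $0$. By nonstationary phase, replacing the amplitude by $\prod_j\chi_0(\zeta_j^{2m})$ changes the integral by $O(\rho^{-\infty})$, with all $y$-derivatives.

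The substitution $w=\zeta_j^{2m}$ turns each factor of the new integral into
$$\frac1{2m}\int_{\mathbb C}\chi_0(w)|w|^{1/m-2}e^{-i\rho\operatorname{Re}w}\,dV(w)=c_m\rho^{-1/m}+O(\rho^{-\infty}),\qquad c_m>0.$$
Indeed, the Fourier transform of the Riesz kernel $|w|^{1/m-2}$ is a positive multiple of $|\xi|^{-1/m}$. The transform of the smooth symbol $(1-\chi_0)|w|^{1/m-2}$ decreases rapidly at infinity. Take $v_\rho=c_m^{1-n}\rho^\beta u_\rho$. $\square$

Parametrize $\theta\in S^{n-1}$ by the usual box of spherical angles. Choose $O_\theta\in SO(n)$, continuous in these angles, with $O_\theta e_1=\theta$. Define
$$Tw(y)=\int_{S^{n-1}}\int_{Q_0}K(O_\theta^{-1}y-a)\,w(\theta,a)\,da\,d\theta .$$
By Lemma 8 and the definition of $\mathcal C$,
$$Tw\in\mathcal C\quad\text{whenever $w$ is integrable and positive a.e.} \tag{3}$$
Since $K*\vartheta$ is smooth, every $b\in L^1(S^{n-1})$ satisfies
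$$\|T(b\vartheta)\|_{C^k(\overline B)}\le C_k\|b\|_{L^1}. \tag{4}$$

For real $E$ with $\|E\|_*:=\int(1+|\xi|)^{2+\beta}|\hat E|\,d\xi<\infty$, put
$$w_E(\theta,a)=\operatorname{Re}\int_0^\infty\hat E(\rho\theta)\,v_\rho(a)\,\rho^{n-1}d\rho .$$
Lemma 9 and Fourier inversion give, on $B$,
$$Tw_E=E+\mathcal RE,\qquad\|\mathcal RE\|_{C^k(\overline B)}\le C_k\|E\|_*, \tag{5}$$
with $\mathcal R$ linear. They also give
$$|w_E|\le b_E(\theta)\vartheta(a),\qquad b_E(\theta)=C\int_0^\infty|\hat E(\rho\theta)|\rho^{n+1+\beta}d\rho,\qquad\|b_E\|_{L^1}\le C\|E\|_*. \tag{6}$$

### 2.4. The smooth case

**Lemma 10.** *If $A$ is smooth near $\overline G$ and $D^2A>0$ on $\overline G$, then $A\in\mathcal C$.*

*Proof.* Let $X$ be the real space $H^{n+4}(G)$. A bounded convex domain is Lipschitz, so there is a bounded linear extension operator $\mathcal E:X\to H^{n+4}(\mathbb R^n)$ whose values are supported in a fixed ball. Then $|\widehat{\mathcal EE}(\xi)|\le C(1+|\xi|)^{-n-4}\|E\|_X$. Hence $\sup b_{\mathcal EE}\le C\|E\|_X$.

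By (5), $\mathcal{RE}$ is compact on $X$. So $I+\mathcal{RE}$ has closed range $Y$ of finite codimension $d$. By the open mapping theorem, there is $\eta>0$ such that each $V\in Y$ with $\|V\|_X<\eta$ equals $E+\mathcal{RE}E$ for some $E$ with $b_{\mathcal EE}\le\frac12$. Then $T\vartheta+V=T(\vartheta+w_{\mathcal EE})\in\mathcal C$ by (3). After scaling,
$$t\,T\vartheta+V\in\mathcal C\qquad(t>0,\ V\in Y,\ \|V\|_X<t\eta). \tag{7}$$

Fix $t$ so small that $A_0=A-t\,T\vartheta$ has positive definite Hessian on $\overline G$. Smooth functions are dense in $X$. So we can choose smooth $g_0,\dots,g_d$ whose classes in $X/Y$ are the vertices of a simplex with $0$ in its interior; if $d=0$, take $g_0=0$. Scale them so that $\|g_i\|_X<t\eta/2$ and each $A_0+g_i$ is convex near $\overline G$.

By Lemma 7, approximate $A_0+g_i$ in $X$ by elements $P_i\in\mathcal C$. If the approximation is close enough, then $\|P_i-A_0\|_X<t\eta$, and the class of $A_0$ in $X/Y$ is still in the convex hull of the classes of the $P_i$. Hence some convex combination $P\in\mathcal C$ has $V=A_0-P\in Y$ and $\|V\|_X<t\eta$. By (7), $A=P+(t\,T\vartheta+V)\in\mathcal C$. $\square$

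### 2.5. Completion of the proof

Let $A$ be as in Theorem 1. Write $A=A_N+E$, where $\hat E=\hat A\,1_{\{|\xi|>N\}}$. Then $A_N$ is smooth. As $N\to\infty$, we have $A_N\to A$ in $C^2$ and $\|E\|_*\to0$.

By (6), the weight $w=w_E+(b_E+1/N)\vartheta$ is integrable and positive a.e. So $Tw\in\mathcal C$. By (4)–(6), $Tw=E+S_N$, where $S_N$ is smooth on $B$ and tends to $0$ in $C^2(\overline B)$.

For large $N$, Lemma 10 applies to $A-Tw=A_N-S_N$. Therefore $A=(A-Tw)+Tw\in\mathcal C$. $\blacksquare$

### 2.6. Proof of Corollary 2

Consider the quotient of $\Lambda^2_{\mathbb Q}\mathbb R^n$ by the subgroup generated by the elements $\lambda\wedge t\lambda$, $t\in\mathbb R$. Expanding $(\lambda+\mu)\wedge t(\lambda+\mu)$ gives $\lambda\wedge t\mu=t\lambda\wedge\mu$ in this quotient. So the quotient is $\Lambda^2_{\mathbb R}\mathbb R^n$.

By hypothesis $\gamma$ maps to zero there. It is therefore a finite sum of terms $se\wedge te$, with $e$ a unit vector and $s/t$ irrational. Euclid's algorithm makes $s$ and $t$ arbitrarily small without changing $se\wedge te$.

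The sum $W$ of the corresponding divisors $d^{se,te}$ has $c(W)=\gamma$, $\Gamma_W=0$, and an arbitrarily small quadratic Jessen function. Apply Theorem 1 to $A-A_W$, with $A_W$ cut off outside $B$, and add the resulting divisor to $W$. $\blacksquare$

## 3. Proof of Theorem 4

The map $t\mapsto Z-t$ extends to a weakly continuous family of divisors $Z_\omega$, $\omega\in b\mathbb R^n$, with $Z_{\omega+t}=Z_\omega-t$; see [F1, §2]. The mean of $\Theta_Z$ is $\int\Theta_{Z_\omega}d\omega$, where $d\omega$ is Haar measure. Call $\{\lambda\cdot z=\alpha\}$ a *flat hyperplane* if its unit normal $\lambda$ is real.

**Lemma 11.** *The flat hyperplanes that are components of some $Z_\omega$ and meet $T_{G'}$ have only finitely many normal directions.*

*Proof.* Otherwise there are such components of divisors $Z_{\omega_k}$ with pairwise nonparallel normals $\lambda_k$. We may assume they pass through points $x_k+iy_k$ with $y_k\to y_0\in G$.

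Choose $z_0=x_0+iy_0\notin|Z|$. Take a test function $\varphi\ge0$ that equals $1$ near $z_0$ and vanishes on $|Z|$. The continuous function $u(\omega)=\int\varphi\,d\sigma_{Z_\omega}$ vanishes at $0$. For large $k$, it is at least some fixed $c>0$ on the coset $\omega_k+x_k-x_0+\lambda_k^\perp$. So $v=(c-u)_+$ vanishes on these cosets, while $\kappa=\int v\,d\omega>0$.

Approximate $v$ uniformly within $\kappa/3$ by a trigonometric polynomial. For large $k$, none of its nonzero frequencies is parallel to $\lambda_k$. Its mean over the $k$-th coset then equals its Haar mean. The first is at most $\kappa/3$ and the second is at least $2\kappa/3$, a contradiction. $\square$

Let $\mathcal N$ be the compact set of Hermitian projections of rank one. Fix a smooth compactly supported probability density $\psi(x)$. Let $m_\omega$ be the image of $2\pi\psi\,\sigma_{Z_\omega}$ under $z\mapsto(y,\nu\nu^*)\in G\times\mathcal N$.

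The total variation of $\Theta_{Z_\omega}$ in the Hilbert–Schmidt norm is its trace, which is weakly continuous in $\omega$. By Reshetnyak's continuity theorem [AFP, Theorem 2.39], $m_\omega$ is weakly continuous too. With $m=\int m_\omega\,d\omega$ we get
$$D^2A=\int_{\mathcal N}\operatorname{Re}P\;m(dy,dP).$$
We split this integral according to whether $P$ is real.

*The real part.* The regular part of an irreducible component is connected. On it, the set where $\nu\nu^*$ is real is real analytic, so it is either null or everything. In the second case the holomorphic ratios $\nu_j/\nu_k$ are real, hence constant, and the component is a flat hyperplane.

A component $\{\lambda\cdot z=\alpha\}$ contributes a nonnegative multiple of $\lambda\lambda^T\mathcal H^{n-1}|_{\{\lambda\cdot y=\operatorname{Im}\alpha\}}$. By Lemma 11, integration in $\omega$ gives the finite sum in (1).

*The nonreal part.* Let $\mu_\omega$ be the projection to $G$ of the nonreal part of $m_\omega$. At a regular point with $\nu\nu^*$ nonreal, the map $z\mapsto y$ is a submersion on $|Z_\omega|$. Indeed, suppose a real $\xi\neq0$ satisfies $\xi\cdot\operatorname{Im}v=0$ on the complex tangent space. Then $\xi\cdot v=0$ there, so $\nu$ is parallel to $\xi$.

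By a partition of unity, $\mu_\omega$ therefore has a density that is a countable sum of nonnegative continuous functions. This density is lower semicontinuous. To choose it measurably in $\omega$, put
$$h_\omega(y)=\sup_{Q\ni y}\ \inf_{Q'\subset Q}\frac{\mu_\omega(Q')}{|Q'|},$$
where $Q,Q'$ range over open rational cubes in $G$. This function is jointly measurable and lower semicontinuous in $y$. It is at least the previous density everywhere, and at most that density a.e. by Lebesgue's differentiation theorem.

By Fatou's lemma, $h=\int h_\omega\,d\omega$ is lower semicontinuous. The nonreal part is thus $M(y)\,dy$, where $M(y)$ is $h(y)$ times an average of matrices $\operatorname{Re}P$ with $P$ nonreal. These matrices are positive semidefinite, of trace one and of rank two. Their average has trace one and rank at least two. $\blacksquare$

## 4. Proof of Theorem 5

**(a)** By (1) and the rank hypothesis, $h=0$ a.e. on $U$. So $\mu_\omega(U)=0$ for a.e. $\omega$. The function $\omega\mapsto\mu_\omega(U)$ is lower semicontinuous, being the $m_\omega$-measure of an open set. It therefore vanishes identically.

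Taking all $\omega\in\mathbb R^n$, we see that every component of $Z$ over $U$ is a flat hyperplane. Group the components by direction. By Lemma 11, this gives a sum $Z=\sum\lambda_j^*Z_j$ that is locally finite over $U$.

We show that each $Z_j$ is a.p. For $\varphi\in C_c^\infty(T_U)$,
$$\int\varphi(z-t)\,d\sigma_Z=\sum_ju_j(\lambda_j\cdot t),\qquad u_j(s)=\sum_{\alpha\in Z_j}\varphi_j(\alpha-s).$$
Here $\varphi_j(\alpha)$ is the integral of $\varphi$ over $\{\lambda_j\cdot z=\alpha\}$, and the sum over $j$ is finite. The left side and all its derivatives are a.p. Each $u_j$ and all its derivatives are bounded, because $\sigma_Z$ is translation bounded.

Fix $j$. For each $l\ne j$, differentiate once in a direction orthogonal to $\lambda_l$ but not to $\lambda_j$. This shows that some derivative of $u_j$ is a.p. By the Bohl–Bohr theorem on bounded primitives, $u_j$ is a.p. Every test function on the strip arises as some $\varphi_j$, so $Z_j$ is a.p. Taking means gives the formula for $A$, once the affine terms of the $a_j$ are chosen to make the sum locally finite.

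The measures $a_j''(\lambda_j\cdot y)$ are mutually singular. For their absolutely continuous parts this follows from the rank hypothesis. The singular part of the $j$-th measure is carried by a set $\{\lambda_j\cdot y\in N\}$ with $|N|=0$, and this set is null for the others. Hence $a_j''(\lambda_j\cdot y)$ is the restriction of $\Delta A$ to the set where $dD^2A/d\Delta A=\lambda_j\lambda_j^T$. This proves uniqueness.

**(b)** Each $a_j$ is affine on an interval, so each $Z_j$ is realizable by (F2) in one variable. Over a ball $U'\Subset U$, the divisor $Z$ is then a finite sum of realizable divisors. By (F1) and (F2), it is realizable in $T_G$.

**(c)** Write $a=a_j$ and $\lambda=\lambda_j$. Translate so that $0\in G$ and $a$ is differentiable at $0$. For irrational $\tau$ let $\Lambda=(1+i\tau)^{-1}\mathbb Z[i]$. Then $\lambda^*\Lambda=d^{\lambda,\tau\lambda}$, and the counting measure of $\Lambda$ has mean $(1+\tau^2)\,du\,dv$.

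Let $g$ be the generalized inverse of
$$t\mapsto\frac{a'(t)-a'(0)}{2\pi(1+\tau^2)}.$$
By strict convexity, $g$ is a continuous, nondecreasing, proper map of an open interval $J$ onto $\lambda\cdot G$. Also $g^{-1}(0)=\{0\}$.

Let $W_\tau$ be the image, with multiplicities, of $\Lambda\cap(\mathbb R+iJ)$ under $u+iv\mapsto u+ig(v)$. Pulling back continuous test functions shows that $W_\tau$ is a.p. with Jessen function $a$.

Now replace $g$ by $(1-s)g+s\,\mathrm{id}$, $0\le s\le1$. In a fixed thin strip about $\mathbb R$, this deforms $W_\tau$ into $\Lambda$, and the points of the divisors move continuously in $(s,\omega)$. Their local Weierstrass polynomials therefore define a line bundle over $[0,1]\times b\mathbb R^n\times\{0\}$. By homotopy invariance and (F3), $c(\lambda^*W_\tau)=\lambda\wedge\tau\lambda$.

The divisors $Z-\lambda^*Z_j+\lambda^*W_\tau$ with $\tau=\sqrt2$ and $\tau=2\sqrt2$ are effective and a.p., and both have Jessen function $A$. Their classes differ by $\lambda\wedge\sqrt2\lambda\ne0$. So at least one of them is not realizable. $\blacksquare$

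## 5. Proof of Theorem 3

After a translation and a dilation we may assume $G\supset[-4,4]^n$.

### Part (a)

**Spikes.** Given a ball $D$ with centre $c$ and a number $\eta>0$, there is $\varphi\in C_c^\infty(\operatorname{int}D)$ with these properties:

* $\|\varphi\|_{H^{n/2+2}}\le\eta$;
* $D^2\varphi=I$ near $c$;
* at each point, $\|D^2\varphi-tI\|\le\eta$ for some $t\in[0,1]$.

To construct it, take $\psi\in C_c^\infty(B(0,1))$ equal to $|y|^2/2$ on $B(0,1/2)$. The functions $\psi_\delta=\delta^2\psi((y-c)/\delta)$ are bounded in $H^{n/2+2}$ and tend weakly to $0$ as $\delta\to0$. Choose small $\delta_1,\dots,\delta_N$ with $\delta_{l+1}<\delta_l/2$, such that the pairwise inner products of the $\psi_{\delta_l}$ are at most $1/N$ in modulus.

The average of these $N$ functions has norm $O(N^{-1/2})$. At each point, all but at most one of their Hessians equal $0$ or $I$. So the average has the required properties for large $N$.

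**Placing the spikes.** Enumerate the open rational balls in $B(0,1)$ as $W_1,W_2,\dots$. Inductively put $W_k'=W_k\setminus\bigcup_{l<k}D_l$. If $W'_k$ is empty, let $D_k=\emptyset$. Otherwise choose a closed ball $D_k\subset W_k'$ with
$$|D_k|\le4^{-k}\min\{|W_l'|:l\le k,\ W_l'\ne\emptyset\}.$$
Let $S=B(0,1)\setminus\bigcup D_k$. Then $|W_k'\cap S|\ge\frac23|W_k'|$. Call an open subset of $B(0,1)$ *good* if it meets $S$. We need three facts.

1. *A good set meets $S$ in positive measure and contains some nonempty $D_k$.* Indeed, it contains some $W_k$ with $W_k'\ne\emptyset$.

2. *A nonempty connected open set that is not good lies in one $D_l$.* Each rational ball in it has $W_k'=\emptyset$, and so lies in one of the disjoint closed balls $D_l$. The set is therefore covered by their interiors.

3. *If $W$ is good, $\lambda$ is a unit vector, and $O\subset(-1,1)$ is open and dense, then $W\cap\{\lambda\cdot y\in O\}$ is good.* Take $y_0\in S$ with $B(y_0,\ell)\subset W$. Only finitely many $D_l$ have diameter at least $\ell$. Choose $y^*\in B(y_0,\ell/2)$ outside them, with $\lambda\cdot y^*\in O$. Since $n\ge2$, the component of $B(y_0,\ell)\cap\{\lambda\cdot y\in O\}$ containing $y^*$ has diameter at least $\ell$. It lies in no $D_l$, so it is good by fact 2.

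Let $\varphi_k$ be a spike in $D_k$ with $\eta=2^{-k}$, and put $A=|y|^2-\sum\varphi_k$. Then $A\in H^{n/2+2}_{\rm loc}$ and $\frac12I\le D^2A\le\frac52I$.

The function $g=2n-\sum\Delta\varphi_k$ represents $\Delta A$. It is bounded, and it is upper semicontinuous because $\Delta\varphi_k\ge-n2^{-k}$. It equals $2n$ on $S$, and it equals $n$ near the centre of each $D_k$.

**The contradiction.** Suppose $A$ is a Jessen function. Taking traces in (1) gives
$$g=\sum_jr_j(\lambda_j\cdot y)+h\quad\text{a.e. on }B(0,3), \tag{8}$$
where the sum is finite and $h$ is lower semicontinuous. All terms are nonnegative, so they are all bounded functions.

Fix $j$. Convolve $g-h$ along $\lambda_j^\perp$ with a smooth probability density of small support. The result is upper semicontinuous. In the sum in (8), this convolution leaves the $j$-th term unchanged and makes the other terms continuous. So, after a change on a null set, $r_j$ is upper semicontinuous on $(-1,1)$.

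By Baire's theorem, $r_j$ has a dense set of continuity points. Hence there are dense open sets $O_j\subset(-1,1)$ such that $\sum r_j(\lambda_j\cdot y)$ oscillates by less than $1/4$ near each point of
$$W=B(0,1)\cap\bigcap_j\{\lambda_j\cdot y\in O_j\}.$$
By fact 3, $W$ is good. By fact 1, (8) holds at some $y_0\in W\cap S$. Lower semicontinuity of $h$ then gives $g>2n-\frac12$ a.e. near $y_0$. But by fact 1, every neighbourhood of $y_0$ contains an open set on which $g=n$. This is a contradiction. $\blacksquare$

### Part (b)

Take a real nonzero $\varphi\in C_c^\infty((0,1)^n)$ whose moments of order less than $n$ vanish. Take a probability density $\psi\in C_c^\infty((0,1)^n)$. For dyadic $\delta$ and $l\in\{0,\dots,\delta^{-1}-1\}^n$, put $\varphi_l(y)=\varphi(y/\delta-l)$. For holomorphic $g\not\equiv0$ define a vector $v(g)$ by
$$v_l(g)=\int\log|g|\;\Delta\big(\psi(x)\varphi_l(y)\big)\,dV=2\pi\int\psi\varphi_l\,d\sigma_{Z_g}.$$

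**Choice of signs.** Let $d=\lceil\log^2(1/\delta)\rceil$. Let $\mathcal P_\delta$ be the set of nonzero polynomials of degree at most $d$ whose coefficients lie in $4^{-d}\mathbb Z[i]$ and have modulus at most $d$. Then $\log\#\mathcal P_\delta\le Cd^{n+1}$. By Hoeffding's inequality and a union bound, there are signs $\epsilon_l$ with
$$\Big|\sum_l\epsilon_lv_l(P)\Big|\le Cd^{(n+1)/2}\|v(P)\|_2\qquad(P\in\mathcal P_\delta). \tag{9}$$
Put $\Psi_\delta=\sum\epsilon_l\varphi_l$. These functions do not depend on any a.p. function. We claim that every holomorphic a.p. $f\not\equiv0$ in $T_G$ satisfies
$$\int A_f\,\Delta\Psi_\delta\,dy=O_f\big(\delta^{(n-1)/2}\log^{n+1}(1/\delta)\big). \tag{10}$$

**Proof of (10).** The closure $\mathcal F$ of the real translates of $f$ is a compact family that does not contain $0$.

Given $g_0\in\mathcal F$ and a point $z_0$, choose real orthonormal coordinates in which $g_0$ does not vanish identically on any coordinate line through $z_0$. By Rouché's theorem, functions near $g_0$ have a bounded number of zeros near $z_0$ on each nearby coordinate line.

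The area of a divisor is the sum of the areas of its $n$ coordinate projections, counted with multiplicity. Each projection of $\operatorname{supp}(\psi\varphi_l)$ has measure $O(\delta^{n-1})$. By compactness, $|v_l(g)|\le C\delta^{n-1}$ and $\sum_l|v_l(g)|\le C$ for $g\in\mathcal F$. Hence
$$\|v(g)\|_2\le C\delta^{(n-1)/2}. \tag{11}$$

For small $\delta$, truncate and round the Taylor series of $g\in\mathcal F$. This gives $P\in\mathcal P_\delta$ with $|g-P|\le Ce^{-cd}$ on the polydisc of radius $3$. By Weierstrass preparation and compactness, there is $\alpha\in(0,1)$ such that $|g|^{-\alpha}$ and $|P|^{-\alpha}$ have uniformly bounded integrals over the polydisc of radius $2$. Since
$$\big|\log|g|-\log|P|\big|\le\alpha^{-1}|g-P|^\alpha\big(|g|^{-\alpha}+|P|^{-\alpha}\big),$$
we obtain $\|v(g)-v(P)\|_1\le C\delta^{-2}e^{-c\alpha d}=O(\delta^\infty)$. Together with (9) and (11), this bounds $\sum\epsilon_lv_l(g)$ by the right side of (10), uniformly on $\mathcal F$. Averaging over the translates of $f$ proves (10).

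**The example.** Put
$$A=|y|^2+\sum_kb_k\Psi_{\delta_k},\qquad b_k=\delta_k^{(n+3)/2}\log^{n+2}(1/\delta_k),$$
where the dyadic numbers $\delta_k$ are small and decrease fast. Since $\|\Psi_\delta\|_{C^s}\le C_s\delta^{-s}$, the function $A$ is of class $C^s$ for all $s<(n+3)/2$. It is strongly convex because $(n+3)/2>2$.

Consider $\int A\,\Delta\Psi_{\delta_k}$. The $k$-th term of the series contributes
$$-c\,b_k\delta_k^{-2}=-c\,\delta_k^{(n-1)/2}\log^{n+2}(1/\delta_k),\qquad c>0.$$
By the moment condition, $|y|^2$ and the earlier terms contribute at most $C_k\delta_k^n$ in modulus, where $C_k$ depends only on $\delta_1,\dots,\delta_{k-1}$. The later terms contribute at most $C\delta_k^{-2}\sum_{l>k}b_l$. Both errors are at most $\delta_k^{(n-1)/2}$ if the sequence decreases fast enough. So $A$ violates (10). $\blacksquare$
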